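\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bM}{\bar M}
\newcommand{\bfR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hZ}{\hat{\mathcal Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ul}{\underline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fully Nonlinear Elliptic Equations]
{Second Order Estimates for Fully Nonlinear Elliptic Equations and Totally Geodesic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global second order estimates for concave equations of Hessian type on compact Riemannian manifolds, with or without boundary, without assuming a subsolution on the manifold. We show that if the estimates fail, then the limit of the solutions solves a lower dimensional equation on a complete totally geodesic submanifold. This holds for every elliptic concave operator in dimension two. In higher dimensions it holds under two further structure conditions, and it is false in general. As an application we obtain a necessary and sufficient condition for solvability on closed manifolds. On surfaces, and for generic metrics, it is an inequality for averages along geodesics.

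{\em Mathematics Subject Classification:} 35B45, 35J60, 58J05.

{\em Keywords:} Hessian type equations; {\em a priori} estimates; subsolutions; totally geodesic submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Second order estimates for general fully nonlinear elliptic equations on a manifold usually assume some kind of subsolution. In this paper we replace that assumption by conditions on geodesics and totally geodesic submanifolds.

Let $(\bM^n,g)$, $n\ge2$, be a compact connected Riemannian manifold with interior $M$ and smooth, possibly empty, boundary $\partial M$. Given a smooth symmetric $(0,2)$ tensor $\chi$, we study the equation
\begin{equation}\label{eq}
f(\lambda[\nabla^2u+\chi])=\psi(x,u)\quad\text{in }M,
\end{equation}
where $\lambda[\,\cdot\,]$ lists the eigenvalues with respect to $g$ in decreasing order. As in Caffarelli, Nirenberg and Spruck \cite{CNS}, $f$ is smooth and symmetric on an open symmetric convex cone $\Gamma\neq\bfR^n$ containing the positive cone $\Gamma^+$, and we always assume
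\begin{equation}\label{std}
f_i=\partial f/\partial\lambda_i>0\ \text{ in }\Gamma,\qquad f\text{ is concave}.
\end{equation}
A function $u$ is {\em admissible} if $\lambda[\nabla^2u+\chi]\in\Gamma$. We fix a compact interval $I$, a continuous function $\hat\psi:\bM\to I$, and a number $\ul\sigma$ with
\[
\sup_{\partial\Gamma}f<\ul\sigma<\min I\le\max I<\sup_\Gamma f .
\]
Here $\sup_{\partial\Gamma}f$ is the supremum of the upper limits of $f$ at points of $\partial\Gamma$. Let $\mathcal S_\Lambda$ be the set of admissible $u\in C^4(M)\cap C^2(\bM)$ with $|u|_{C^1(\bM)}\le\Lambda$ which solve \eqref{eq} for some $\psi$ satisfying
\[
|\psi|_{C^2(\bM\times[-\Lambda,\Lambda])}\le\Lambda,\qquad \min I\le\psi(x,u(x))\le\hat\psi(x).
\]
The estimate we are concerned with is
\begin{equation}\label{est}
\max_{\bM}|\nabla^2u|\le C\Big(1+\max_{\partial M}|\nabla^2u|\Big)\quad\text{for all }u\in\mathcal S_\Lambda,
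\end{equation}
the last term being absent when $M$ is closed.

On closed manifolds such estimates go back to Y.-Y. Li \cite{Li} and Urbas \cite{Urbas}, who imposed growth conditions on $f$. Guan \cite[Theorem 1.1]{Guan14} proved \eqref{est} under \eqref{std}, provided there is $\ul u\in C^2(\bM)$ such that $\lambda[\nabla^2\ul u+\chi]$ lies inside the tangent cone at infinity of the level set $\{f=\hat\psi\}$; see also \cite{Guan23}. Sz\'ekelyhidi \cite{Sz} introduced the related notion of a $\mathcal C$-subsolution. To describe it, put $\Gamma^\sigma=\{\lambda\in\Gamma:f(\lambda)>\sigma\}$ and let $\Gamma^{\sigma,d}\subset\bfR^d$ be the projection of $\Gamma^\sigma$ to the last $d$ coordinates. Then $\ul u$ is a $\mathcal C$-subsolution if
\begin{equation}\label{csub}
(\lambda_2,\dots,\lambda_n)[\nabla^2\ul u+\chi](x)\in\Gamma^{\hat\psi(x),n-1}\quad\text{for all }x\in\bM .
\end{equation}
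Guan's hypothesis implies \eqref{csub}. Guo and Song \cite{GS} showed that solvability on a closed manifold is equivalent to the existence of a $\mathcal C$-subsolution at a specific level, and Delloque \cite{Del} extended the estimates under a $\mathcal C$-subsolution to certain non-spectral equations. Sroka \cite{Sroka} proved an estimate without a subsolution for the operator $\sigma_2/\sigma_1$ on closed surfaces.

Condition \eqref{csub} is itself a nonlinear differential inequality on the whole manifold. For the $J$-equation in K\"ahler geometry, Lejmi and Sz\'ekelyhidi \cite{LS} conjectured that it can be replaced by inequalities on subvarieties. This was established by Collins and Sz\'ekelyhidi \cite{CS} in the toric case, and by G. Chen \cite{Chen} and Song \cite{Song} in general. We prove a Riemannian counterpart, in which totally geodesic submanifolds take the place of subvarieties.

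When $n\ge3$ we need two more conditions on $f$.
\begin{itemize}
\item[{\bf (A)}] There is $c_0>0$ such that $\lambda_i+c_0\ge1$ on $\Gamma^{\ul\sigma}$. In the variables $1/(\lambda_i+c_0)$, the set $\Gamma^{\ul\sigma}$ is convex and $\beta\circ f$ is concave on it, for some smooth function $\beta$ with $\beta'>0$.
\item[{\bf (B)}] For every $R$ there is $\delta_R>0$ such that $f_i\ge\delta_R\sum f_j$ whenever $f(\lambda)\in I$ and $\lambda_i\le R$.
\end{itemize}
They hold, for instance, for the power means
\begin{equation}\label{mean}
f=\Big(\sum\lambda_i^{-p}\Big)^{-1/p},\quad p\ge1,\quad \Gamma=\Gamma^+,
\end{equation}
which include $\sigma_n/\sigma_{n-1}$; see Example \ref{ex1}.

A {\em complete totally geodesic submanifold} will mean a totally geodesic isometric immersion into $\bM$ of a complete connected manifold without boundary. It need not be compact or embedded. Geodesics are those of the Levi-Civita connection and have unit speed. We write $\one=(1,\dots,1)$ and
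\[
s(\sigma)=\inf\Gamma^{\sigma,1}\in[-\infty,\infty).
\]
For \eqref{mean} one has $s(\sigma)=\sigma$. Our main result is as follows.

\begin{theorem}\label{th1}
Let $n=2$, or let $n\ge3$ and assume {\bf (A)} and {\bf (B)}. Suppose that
\begin{itemize}
\item[{\bf (i)}] every geodesic $\gamma:\bfR\to\bM$ satisfies
\[
\sup_{t_1<t_2}\int_{t_1}^{t_2}\big[\chi(\dot\gamma,\dot\gamma)-s(\hat\psi(\gamma))\big]\,dt=+\infty;
\]
\item[{\bf (ii)}] for every complete totally geodesic submanifold $\Sigma$ of dimension $d$, $2\le d\le n-1$, there are a bounded $v\in C^2(\Sigma)$ and $\varepsilon>0$ such that
\[
\lambda[\nabla^2_\Sigma v+\chi|_\Sigma]-\varepsilon\one\in\Gamma^{\hat\psi,d}\quad\text{on }\Sigma .
\]
\end{itemize}
Then for every $\Lambda$ there is a constant $C$ for which \eqref{est} holds.
\end{theorem}

No relation is required between the functions $v$, or the numbers $\varepsilon$, for different $\Sigma$. Conditions {\bf (i)} and {\bf (ii)} follow from \eqref{csub}, and the converse is false; see Section \ref{compare}. The following special cases are immediate.

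\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{th1}.

{\bf (a)} If $\bM$ contains no complete geodesic, then \eqref{est} holds for all $\chi$ and $\hat\psi$.

{\bf (b)} If $\bM$ contains no complete totally geodesic submanifold of dimension $2\le d\le n-1$, then {\bf (i)} alone implies \eqref{est}.
\end{corollary}

The hypothesis of {\bf (b)} holds on every surface, and for a generic metric on any closed manifold \cite{MW}, \cite{LP}.

We deduce Theorem \ref{th1} from a description of the way in which the estimate can fail.

\begin{theorem}\label{th2}
Let $f$ be as in Theorem \ref{th1}, and let $u_k\in\mathcal S_\Lambda$ satisfy
\begin{equation}\label{blow}
B_k^{-1}\max_{\bM}|\nabla^2u_k|\to\infty,\qquad B_k:=1+\max_{\partial M}|\nabla^2u_k| .
\end{equation}
Suppose that $u_k\to u_\infty$ and $f(\lambda[\nabla^2u_k+\chi])\to\psi_\infty$ uniformly. Then there is a complete totally geodesic submanifold $\Sigma$ of some dimension $1\le d\le n-1$ on which, in the viscosity sense,
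\begin{equation}\label{limit}
\lambda[\nabla^2_\Sigma u_\infty+\chi|_\Sigma]\in\partial\Gamma^{\psi_\infty,d}.
\end{equation}
\end{theorem}

Here \eqref{limit} means that for $v\in C^2$ the vector $\lambda[\nabla_\Sigma^2v+\chi|_\Sigma]$ lies outside $\Gamma^{\psi_\infty,d}$ at local maxima of $v-u_\infty$ on $\Sigma$, and in its closure at local minima.

We next consider existence. Let $M$ be closed and $\Gamma=\Gamma^+$. Let $f>0$ be homogeneous of degree one and vanish on $\partial\Gamma$, and suppose that admissible functions exist. For a positive $\psi\in C^\infty(M)$, the sup-slope of Guo and Song is
\[
c^*=\inf_v\max_M\frac{f(\lambda[\nabla^2v+\chi])}{\psi},
\]
where $v$ runs over the smooth admissible functions.

\begin{theorem}\label{th3}
In this setting let $n=2$, or assume that {\bf (A)} and {\bf (B)} hold for every choice of $\ul\sigma$ and $I$. The equation $f(\lambda[\nabla^2u+\chi])=c\psi$ has a smooth admissible solution for some constant $c$ if and only if {\bf (i)} and {\bf (ii)} hold with $\hat\psi=c'\psi$ for some $c'>c^*$. Under the hypothesis of Corollary \ref{cor} {\bf (b)}, this is equivalent to
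\begin{equation}\label{slope}
s(1)\,c^*<\inf_\gamma\ \limsup_{T\to\infty}\frac{\int_0^T\chi(\dot\gamma,\dot\gamma)\,dt}{\int_0^T\psi(\gamma)\,dt},
\end{equation}
where $\gamma$ runs over all geodesics.
\end{theorem}

\begin{remark}
Theorem \ref{th1} does not extend to all $f$ satisfying \eqref{std}. In Example \ref{ex3} only the concavity requirement in {\bf (A)} is violated, and the second derivatives blow up on a minimal torus which is not totally geodesic. We do not know whether {\bf (B)} is necessary. For $n\ge3$ our conditions exclude the quotients $\sigma_k/\sigma_l$ with $k<n$. They also exclude $\sigma_k$, for which every admissible function already satisfies \eqref{csub}. Our constant $C$ is obtained by compactness and, unlike the one in \cite{Guan14}, may depend on $\min I-\sup_{\partial\Gamma}f$.
\end{remark}

The proof starts from a differential inequality for the inverse of the shifted Hessian. This is in the spirit of the constant rank theorems \cite{CF}, \cite{BG}, and concavity properties related to {\bf (A)} were used in \cite{CS}, \cite{Sroka}, \cite{GSr}. We lift the inequality to the frame bundle and apply Bony's propagation argument \cite{Bony}, as Brendle and Schoen \cite{BS} did for the Ricci flow. In our case there is no smooth limit, so the argument has to be carried out along the sequence. A separate step (Lemma \ref{curv}) shows that the resulting planes are integrable.

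Section \ref{s2} contains the properties of $f$ that we use, and Section \ref{s3} a maximum principle for the blow-up set. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s4}. In Section \ref{s5} we compare our hypotheses with the earlier ones, prove Theorem \ref{th3}, and give examples.

\section{Consequences of concavity}\label{s2}

For a symmetric matrix $U$ with $\lambda=\lambda[U]\in\Gamma$ we write $F(U)=f(\lambda)$, denote the derivatives of $F$ by $F^{ij}$ and $F^{ij,kl}$, and put
\[
a=a(U)=\frac{\{F^{ij}\}}{\sum f_j},\qquad \nu_i=\frac{f_i}{\sum f_j}.
\]
The function $F$ is concave \cite{CNS}. The matrix $a$ commutes with $U$ and has eigenvalues $\nu_1\le\dots\le\nu_n$. Hence $a:A=\operatorname{tr}(aA)$ satisfies $a:A\ge\nu\cdot\lambda[A]$ for all symmetric $A$, with equality for $A=U$. By concavity,
\begin{equation}\label{supp}
\nu\cdot\mu\ge\nu\cdot\lambda\quad\text{if }\mu\in\Gamma,\ f(\mu)\ge f(\lambda).
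\end{equation}
Fix $L>0$ with $\kappa:=f(L\one)-\max I>0$. When $f(\lambda)\in I$, concavity also gives
\begin{equation}\label{kappa}
\sum f_i(L-\lambda_i)\ge\kappa .
\end{equation}

Since $s$ is convex, it is either finite and continuous on $(\sup_{\partial\Gamma}f,\sup_\Gamma f)$, or identically $-\infty$ there. We first dispose of the second case, which {\bf (A)} excludes for $n\ge3$.

\begin{lemma}\label{easy}
If $n=2$ and $s\equiv-\infty$, then \eqref{est} holds.
\end{lemma}

\begin{proof}
We use the computation in \cite[Section 3]{Guan14}, with the term containing $\ul u-u$ omitted from the test function. It provides a smooth function $\phi$, depending only on the data, such that at an interior maximum of $\lambda_1e^{\phi(|\nabla u|^2)}$ either $\lambda_1\le C$ or $\sum f_i\lambda_i^2\le C(1+\sum f_i)$. In the latter case \eqref{kappa} and the Cauchy inequality give $\sum f_i\lambda_i^2\le C\sum f_i\le2Cf_2$, so $\lambda_2\ge-C'$. As $s\equiv-\infty$, there is $R$ with $(R,-C')\in\Gamma^{\max I}$. Thus $\lambda_1\le R$.
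\end{proof}

Until the end of Section \ref{s4} we may therefore assume $\lambda_i+c_0\ge1$ on $\Gamma^{\ul\sigma}$ in all dimensions. Then \eqref{kappa} shows that for $f(\lambda)\in I$,
\begin{equation}\label{basic}
\lambda_n\le L,\qquad\sum f_i\ge\frac{\kappa}{L+c_0},\qquad\sum\nu_i(\lambda_i+c_0)\le L+c_0 .
\end{equation}

\begin{lemma}\label{lemA}
Assume {\bf (A)}, and let $U$ be diagonal with $F(U)\in I$. Then $\sum\nu_i\lambda_i^2\le C$, and for every symmetric matrix $\eta$,
\[
F^{ij,kl}\eta_{ij}\eta_{kl}+2\sum_{i,j}\frac{f_i\eta_{ij}^2}{\lambda_j+c_0}\le C(F^{ij}\eta_{ij})^2 .
\]
\end{lemma}

\begin{proof}
The derivative of $\beta\circ f$ with respect to $1/(\lambda_i+c_0)$ is $-\beta'f_i(\lambda_i+c_0)^2$. Symmetry and concavity give $f_i(\lambda_i+c_0)^2\le f_n(\lambda_n+c_0)^2$, which proves the first claim. They also imply that $\beta\circ F$ is a concave function of the matrix $X=(U+c_0)^{-1}$. Along $U+t\eta$ we have $\ddot X=2X\eta X\eta X$. Therefore
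\[
\beta'F^{ij,kl}\eta_{ij}\eta_{kl}+\beta''(F^{ij}\eta_{ij})^2\le-\beta'\sum f_i(\lambda_i+c_0)^2\ddot X_{ii}
=-2\beta'\sum_{i,j}\frac{f_i\eta_{ij}^2}{\lambda_j+c_0}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
If $n=2$, then {\bf (B)} holds, and $\nu_1\lambda_1\to0$ as $\lambda_1\to\infty$ with $f(\lambda)\in I$.
\end{lemma}

\begin{proof}
We always have $\nu_2\ge1/2$, and if $\lambda_1\le R$ then $\lambda$ lies in a compact subset of $\Gamma$. This gives {\bf (B)}. Now let $\lambda_1\to\infty$ and $f(\lambda)\to\sigma$, so that $\nu_1\to0$ by \eqref{basic}. Given $\varepsilon>0$, choose $\mu\in\Gamma^\sigma$ with $\mu_2<s(\sigma)+\varepsilon$. Since $\lambda_2\ge s(f(\lambda))\to s(\sigma)$, \eqref{supp} yields
$\nu_1\lambda_1\le\nu_1\mu_1+\nu_2(\mu_2-\lambda_2)\le\varepsilon+o(1)$.
\end{proof}

\begin{lemma}\label{gap}
Let $F(U),F(U')\in I$ and $A=J^tU'J$, where $|F(U)-F(U')|\le r$, $|J-\mathrm{Id}|\le r$ and $r$ is small. Let $a$, $\nu$ be those of $U$. Then $a:(A-U)\ge-Cr$. If moreover $\lambda_m[A]\le R$ for some $m$, then
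\[
a:(A-U)\ge\delta_{R+2}-\nu_m-Cr .
\]
\end{lemma}

\begin{proof}
Put $\sigma=F(U)$, $\lambda'=\lambda[U']$ and $\theta=C_1r$ with $C_1$ large. By concavity, $f((1-\theta)\lambda'+\theta L\one)\ge F(U')+\theta\kappa\ge\sigma$. By the min-max principle,
\[
\lambda_i[A]\ge\lambda_i'-\theta|\lambda_i'|\ge(1-\theta)\lambda_i'-2c_0\theta .
\]
So $\mu=\lambda[A]+Cr\one$ lies in $\Gamma$ and has $f(\mu)\ge\sigma$. The first claim now follows from \eqref{supp}.

For $0\le t\le1$ define $\tau(t)\ge0$ by $f(\mu+t\mathbf e_m-\tau(t)\one)=\sigma$, where $\mathbf e_m$ is the $m$-th coordinate vector. This is possible because $\sigma>\sup_{\partial\Gamma}f$. The $m$-th coordinate of this point is at most $R+2$, so $\tau'=f_m/\sum f_j\ge\delta_{R+2}$. The second claim is \eqref{supp} for the point with $t=1$.
\end{proof}

\section{A maximum principle on the frame bundle}\label{s3}

We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and identify symmetric tensors with endomorphisms. For $u\in\mathcal S_\Lambda$ let
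\[
U=\nabla^2u+\chi,\qquad W=(U+c_0+1)^{-1},\qquad R_aX=a^{ij}R(X,e_i)e_j .
\]
The eigenvalues $w_i=1/(\lambda_i+c_0+1)$ of $W$ satisfy $0<w_1\le\dots\le w_n<1$. The endomorphism $R_a$ is symmetric and bounded. Unless otherwise stated, constants are uniform over $\mathcal S_\Lambda$.

\begin{lemma}\label{matrix}
Let $x\in M$, $\xi\in T_xM$, $z=W\xi$ and $\eta=\nabla_zU$. Then
\begin{equation}\label{mat}
a^{ij}\nabla_{ij}W(\xi,\xi)+2W(\xi,R_a\xi)\le CW(\xi,\xi)+E(\xi),
\end{equation}
where, in an orthonormal basis diagonalizing $U$,
\[
E(\xi)=\frac{F^{ij,kl}\eta_{ij}\eta_{kl}}{\sum f_j}+2\sum_{i,j}\frac{\nu_i\eta_{ij}^2}{\lambda_j+c_0}.
\]
Under {\bf (A)} we have $E(\xi)\le CW(\xi,\xi)$.
\end{lemma}

\begin{proof}
Note that $|z|^2\le W(\xi,\xi)$ and $Uz=\xi-(c_0+1)z$. Differentiating the inverse gives
\[
a^{ij}\nabla_{ij}W(\xi,\xi)=-\sum\nu_i\nabla_{ii}U(z,z)+2\sum_{i,j}\nu_iw_j\big(\nabla_iU(z,e_j)\big)^2 .
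\]
Since $\nabla u$ is bounded, the Ricci identities give $\nabla_iU(z,e_j)=\eta_{ij}+O(|z|)$ and
\[
\nabla_{ii}U(z,z)=\nabla_{zz}U_{ii}+2U(z,R(z,e_i)e_i)-2\lambda_i\langle R(e_i,z)z,e_i\rangle+O(|z|^2).
\]
By \eqref{basic} it follows that
\[
\sum\nu_i\nabla_{ii}U(z,z)=\sum\nu_i\nabla_{zz}U_{ii}+2W(\xi,R_a\xi)+O(|z|^2).
\]
As $|\nabla^2u(z,z)|\le CW(\xi,\xi)$, differentiating \eqref{eq} twice gives
\[
\sum f_i\nabla_{zz}U_{ii}\ge-F^{ij,kl}\eta_{ij}\eta_{kl}-CW(\xi,\xi).
\]
Finally,
\[
w_j\big(\eta_{ij}+O(|z|)\big)^2\le(w_j+w_j^2)\eta_{ij}^2+C|z|^2\le\frac{\eta_{ij}^2}{\lambda_j+c_0}+C|z|^2 .
\]
Together with the lower bound for $\sum f_j$, these prove \eqref{mat}. The last claim follows from Lemma \ref{lemA}, because $F^{ij}\eta_{ij}=O(|z|)$.
\end{proof}

Extend $\bM$ to a closed Riemannian manifold $N$, and let $\pi:\cO\to N$ be the bundle of orthonormal frames $e=(e_1,\dots,e_n)$. Let $H_1,\dots,H_n$ be the standard horizontal fields: the flow of $H_i$ is parallel transport along the geodesic with velocity $e_i$. For a frame $e$ and a symmetric matrix $a$, let $V=V(e,a)$ be the vertical vector which moves $e_i$ with velocity
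\[
\sum_{j>i}\langle R_ae_i,e_j\rangle e_j-\sum_{j<i}\langle R_ae_i,e_j\rangle e_j .
\]
This differs from $R_ae_i$ by a bounded combination of $e_1,\dots,e_i$. Hence by \eqref{mat} the operator
\[
\cL=a^{ij}H_iH_j+V,
\]
with $a=a(U)$ written in the frame $e$, satisfies
\begin{equation}\label{LW}
\cL\,W(e_i,e_i)\le C\sum_{j\le i}W(e_j,e_j)+E(e_i).
\end{equation}
For a function $v$ on $M$ we have $\cL v=a:\nabla^2v$.

Now let $u_k$ be as in Theorem \ref{th2}, with corresponding $W_k$ and $\cL_k$. We often omit $k$ from $U$, $a$, $\lambda$, $\nu$ and $w$. Let $m$ be the {\em largest} integer such that
\[
\liminf_{k\to\infty}\ \min_{\bM}\,(B_kw_1+w_2+\dots+w_m)=0 .
\]
By \eqref{blow} and \eqref{basic}, $1\le m\le n-1$. We pass to a subsequence realizing this lower limit and put $d=n-m$. On frames over $\bM$ define
\begin{gather*}
\phi_k(e)=B_kW_k(e_1,e_1)+\sum_{i=2}^mW_k(e_i,e_i),\qquad \ell_k=\log\frac{\phi_k}{\min\phi_k},\\
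p_k(e)=du_k(e_n),\qquad \Pi(e)=\operatorname{span}(e_{m+1},\dots,e_n).
\end{gather*}
The minimum of $\phi_k$ on a fiber is $B_kw_1+w_2+\dots+w_m$, so $\min\phi_k\to0$.

\begin{lemma}\label{split}
There are $C,\delta>0$ with the following property. If $\phi_k(e^k)\to0$ along a subsequence, then for large $k$ the point $\pi(e^k)$ lies in $M$, and there
\[
\lambda_m\to\infty,\qquad\lambda_{m+1}\le C,\qquad\nu_m\to0,\qquad\nu_{m+1}\ge\delta .
\]
The angle between $\Pi(e^k)$ and the span $\Pi_k$ of the last $d$ eigenvectors of $U$ tends to zero. Consequently every limit of the matrices $a$, written in the frames $e^k$, has the block form $0\oplus a'$ with a $d\times d$ matrix $a'\ge\delta$.
\end{lemma}

\begin{proof}
On $\partial M$ the quantity $B_kw_1$ has a positive lower bound, so $\pi(e^k)\in M$. Clearly $w_m\to0$. By the maximality of $m$, $B_kw_1+w_2+\dots+w_{m+1}$ has a positive lower bound on $\bM$, and hence so does $w_{m+1}$ at $\pi(e^k)$. The statements on $\nu$ follow from \eqref{basic} and {\bf (B)}. Since $W_k(e^k_i,e^k_i)\to0$ for $i\le m$, the projections of these $e_i^k$ to $\Pi_k$ tend to zero.
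\end{proof}

Consider all limits of $(e^k,p_k(e^k))$ along subsequences on which $\ell_k(e^k)$ is bounded. Let $\hZ\subset\cO\times\bfR$ be the closure of the set of these limits, and let $\cZ\subset\cO$ be its projection. Both sets are compact and nonempty. The set $\cZ$ lies over $\bM$ and is invariant under orthogonal changes of $e_{m+1},\dots,e_n$.

\begin{proposition}\label{mp}
Let $D\subset\cO\times\bfR$ be a compact set meeting $\hZ$, and let $\Phi\in C^0(D)$. Suppose that all maximum points of $\Phi$ on $\hZ\cap D$ are interior to $D$. Let $\Phi_k$ be continuous on
\[
D_k=\{e\in\pi^{-1}(\bM):(e,p_k(e))\in D\}
\]
and $C^2$ in its interior, with $\sup_{D_k}|\Phi_k-\Phi(\cdot,p_k)|\to0$. If $n=2$, assume also that $d\Phi_k$ is uniformly bounded. Then along a subsequence there are frames $e^k$ such that $\phi_k(e^k)\to0$, $(e^k,p_k(e^k))$ converges to a maximum point of $\Phi$ on $\hZ\cap D$, and
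\[
\limsup\cL_k\Phi_k(e^k)\le0 .
\]
\end{proposition}

\begin{proof}
Let $\Phi^*$ be the maximum, and let $\varepsilon>0$ be small. By the definition of $\hZ$ there is a subsequence of frames in $D_k$ at which $\Phi_k>\Phi^*-\varepsilon$ and $\ell_k$ is bounded, say by $K$. Put $\theta=\varepsilon/(1+K)$, and let $e^k$ maximize $\Phi_k-\theta\ell_k$ on $D_k$. The maximum exceeds $\Phi^*-2\varepsilon$. So $\ell_k(e^k)$ is bounded, $\phi_k(e^k)\to0$, and all limit points of $(e^k,p_k(e^k))$ lie in $\hZ\cap D\cap\{\Phi\ge\Phi^*-2\varepsilon\}$. For small $\varepsilon$ this set is interior to $D$. By Lemma \ref{split}, $e^k$ is then an interior maximum for large $k$, and there
\[
d\Phi_k=\theta\,d\ell_k,\qquad\cL_k\Phi_k\le\theta\,\cL_k\ell_k\le\theta\,\cL_k\phi_k/\phi_k .
\]
It suffices to show that $\cL_k\phi_k\le C\phi_k$ at $e^k$ for large $k$, with $C$ independent of $\varepsilon$. The proposition then follows by letting $\varepsilon\to0$ and taking a diagonal sequence. Under {\bf (A)} this inequality is immediate from \eqref{LW} and Lemma \ref{matrix}, since $B_k\ge1$.

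Let $n=2$, so that $m=1$. Put $\xi=e_1^k$, $z=W\xi$ and $\omega=W(\xi,\xi)\to0$. We show that $E(\xi)=o(\omega)$ as $k\to\infty$. The constants in the rest of this proof may depend on $\theta$.

We have $|d\log W(e_1,e_1)|\le C$ at $e^k$. The vertical derivative gives $|W(e^k_1,e^k_2)|\le C\omega$, and hence $|z|\le C\omega$. The horizontal derivatives give
\begin{equation}\label{crit}
|\nabla U(z,z)|\le C\omega .
\end{equation}
We now take components in an eigenbasis of $U$. As $w_2$ is bounded below, $|\xi_2|\le C\omega$. Therefore $w_1/\omega\to1$ and $|z_1|/\omega\to1$, and Lemma \ref{lem2} gives $\nu_1=o(\omega)$.

The tensor $T_{ijl}=\nabla_iU_{jl}$ is symmetric up to bounded terms. Differentiating \eqref{eq} gives $\nu_1T_{i11}+\nu_2T_{i22}=O(1)$, so
\[
|T_{122}|+|T_{222}|\le C(1+\nu_1|T|).
\]
The two components of \eqref{crit} now bound first $T_{211}$, and then $T_{111}$, by $C(\omega^{-1}+\nu_1|T|)$. Hence $|T|\le C/\omega$. It follows that $|\eta|\le C$ and $|\eta_{22}|\le C\omega$. By the standard formula for $F^{ij,kl}$ and the concavity of $f$,
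\[
\frac{F^{ij,kl}\eta_{ij}\eta_{kl}}{\sum f_j}\le-2\,\frac{\nu_2-\nu_1}{\lambda_1-\lambda_2}\,\eta_{12}^2\le-2\,\frac{\nu_2-\nu_1}{\lambda_1+c_0}\,\eta_{12}^2 .
\]
This cancels the term $(i,j)=(2,1)$ in $E(\xi)$ and leaves
$E(\xi)\le C(\nu_1|\eta|^2+\eta_{22}^2)=o(\omega)$.
\end{proof}

\section{Global estimates for the second derivatives}\label{s4}

We show in turn that the planes $\Pi(e)$, $e\in\cZ$, propagate by parallel transport, that they are tangent to totally geodesic submanifolds, and that \eqref{limit} holds on these. When applying Proposition \ref{mp} we extend $u_\infty$ continuously to $N$. If $\Phi$ does not depend on the real variable $p$, we take $D$ to be the product of a subset of $\cO$ with $[-2\Lambda,2\Lambda]$.

We need the viability theorem \cite[Chapter 4, Theorem 2.10]{CLSW}, which extends Bony's invariance theorem \cite{Bony}. By embedding in Euclidean space it takes the following form. {\em Let $Z$ be a compact subset of a manifold, and let $X(y)$ be a continuous field of nonempty compact convex sets of tangent vectors. Suppose that $\min_{X(y)}d\Theta\le0$ whenever $\Theta$ is smooth and $\Theta|_Z$ has a local maximum at $y$. Then from every point of $Z$ there starts a Lipschitz curve $y:[0,\infty)\to Z$ with $\dot y\in X(y)$ almost everywhere.}

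\begin{lemma}\label{inv}
The set $\cZ$ is invariant under the flows of $H_j$, $j>m$. If $n\ge3$, $e\in\cZ$, and $\gamma$ is a geodesic with $\dot\gamma(0)\in\Pi(e)$, then for some $p\in\bfR$ and a uniform constant $C$,
\begin{equation}\label{c11}
|u_\infty(\gamma(t))-u_\infty(\gamma(0))-pt|\le Ct^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge3$ and write $|Hv|_a^2=a^{ij}H_ivH_jv$. We have $H_ip_k=\nabla^2u_k(e_i,e_n)$, so $|Hp_k|_a\le C$ by Lemma \ref{lemA}. Differentiating \eqref{eq} once gives $|\cL_kp_k|\le C$.

Let $\Theta(e,p)$ be smooth, and suppose that $\Theta|_{\hZ}$ has a local maximum at $y$. We may make the maximum strict without changing $d\Theta(y)$. The functions $\Theta_k=\Theta(\cdot,p_k)$ satisfy $|\cL_k\Theta_k|\le C_\Theta$. For $K>0$ apply Proposition \ref{mp} to $\Phi_k=\exp(K\Theta_k)$ on a small ball about $y$. Since
\[
\cL_k\Phi_k=K\Phi_k\big(\cL_k\Theta_k+K|H\Theta_k|_a^2\big),
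\]
we obtain $\limsup|H\Theta+\Theta_pHp_k|_a^2\le C_\Theta/K$ at the frames $e^k$. Using Lemma \ref{split} and letting $K\to\infty$, we find
\[
|H_n\Theta(y)|\le C_1|\Theta_p(y)|,
\]
with $C_1$ independent of $\Theta$. So the viability theorem applies to $\hZ$ and each of the fields $\pm H_n+[-C_1,C_1]\partial_p$.

Thus, if $e(t)$ is an integral curve of $H_n$ with $e(0)\in\cZ$, there is a $C_1$-Lipschitz function $p(t)$ with $(e(t),p(t))\in\hZ$ for all $t\in\bfR$. Since $e_{m+1},\dots,e_n$ may be rotated, this proves the invariance, and in \eqref{c11} we may assume $\gamma(t)=\pi(e(t))$.

In convex coordinate charts of $\bM$, including half balls at the boundary, the $u_k$ are uniformly semiconvex. Passing to the limit in their supporting inequalities gives
\[
u_\infty(\gamma(t'))\ge u_\infty(\gamma(t))+p(t)(t'-t)-C(t'-t)^2 .
\]
Interchanging $t$ and $t'$ and using the Lipschitz bound for $p$, we obtain \eqref{c11}.

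If $n=2$, we use only functions $\Theta$ independent of $p$. The same argument gives $H_2\Theta=0$ at local maxima of $\Theta|_{\cZ}$, and the invariance follows.
\end{proof}

\begin{lemma}\label{curv}
If $e\in\cZ$ and $X,Y,Z\in\Pi(e)$, then $R(X,Y)Z\in\Pi(e)$.
\end{lemma}

\begin{proof}
We may assume $d\ge2$, so that $n\ge3$. Let $i,j,l>m$. A closed set invariant under two flows is invariant under the flow of their bracket. So the flow $T_\tau$ of $[H_i,H_j]$ preserves $\cZ$. This field is vertical and rotates the frame by $-R(e_i,e_j)$. Fix $\tau$, and let $\xi(e)$ be the $l$-th vector of $T_\tau e$. It suffices to prove that
\[
\omega(e):=\operatorname{dist}(\xi(e),\Pi(e))^2
\]
vanishes on $\cZ$, since we can then differentiate at $\tau=0$. Suppose instead that $\max_{\cZ}\omega=2\theta>0$. The constants below may depend on $\tau$ and $\theta$, but not on $k$ or on the small parameter $r>0$.

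Fix a smooth vector field on $N$ pointing into $M$ along $\partial M$, and let $G_r$ be its flow at time $r^2$. For $|t|\le1$ put
\[
y_t(e)=G_r\big(\exp_{\pi(e)}(rt\,\xi(e))\big).
\]
These maps $\cO\to N$ differ from $\pi$ by $O(r)$ in $C^2$. For $e\in\cZ$, Lemma \ref{inv} applied to $T_\tau e$ shows that the geodesic with velocity $\xi(e)$ stays in $\bM$ and satisfies \eqref{c11}. Hence $y_t(e)\in M$ for all $e$ in a compact neighborhood of $\cZ$, which depends on $r$. Fix $0\le\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$. By \eqref{c11} and the Lipschitz bound for $u_\infty$,
\begin{equation}\label{second}
\Big|\int\rho''(t)\,u_\infty(y_t(e))\,dt\Big|\le Cr^2\quad\text{for }e\in\cZ .
\end{equation}

On that neighborhood we apply Proposition \ref{mp} to
\[
\Phi_k(e)=\int\rho(t)\,u_k(y_t(e))\,dt-u_k(\pi(e))+\sqrt r\,\omega(e).
\]
The first two terms together are $O(r)$. So for small $r$ the resulting frames $e^k$ converge to a point of $\cZ$ where $\omega>\theta$. At $e^k$ define the matrix $A_t$ by
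\[
(A_t)_{\alpha\alpha'}=U(y_t)\big(dy_t(H_\alpha),dy_t(H_{\alpha'})\big).
\]
It has the form considered in Lemma \ref{gap}, with $Cr$ in place of $r$. As $\nabla u_k$ is bounded, the chain rule gives
\begin{equation}\label{LPhi}
\cL_k\Phi_k(e^k)=\int\rho(t)\,a:(A_t-U)\,dt+O(\sqrt r),
\end{equation}
where $a$ and $U$ are taken at $\pi(e^k)$. By Lemma \ref{gap}, $a:(A_t-U)\ge-Cr$ for all $t$.

Write $\partial_ty_t=r\sum\zeta_t^\alpha\,dy_t(H_\alpha)$. Then $\zeta_t=\xi(e^k)+O(r)$ in the frame $e^k$, and
\[
\partial_t^2\,u_k(y_t)=r^2A_t(\zeta_t,\zeta_t)+O(r^2).
\]
Integrating by parts and using \eqref{second}, we get $\int\rho\,A_t(\zeta_t,\zeta_t)\,dt\le C$ for large $k$. Since $A_t\ge-C$, it follows that $A_t(\zeta_t,\zeta_t)\le C$ on a set of $t$ of $\rho\,dt$-measure at least $1/2$.

Take such a $t$, and suppose that $a:(A_t-U)\le1$. Then $a:A_t\le C$ by \eqref{basic}. As $A_t\ge-C$ and $\nu_{m+1}\ge\delta$, the form $A_t$ is bounded on the $d$-plane $\Pi_k$ of Lemma \ref{split}. For small $r$ and large $k$, the vector $\zeta_t$ has distance at least $\sqrt\theta/2$ from $\Pi_k$. By the Cauchy--Schwarz inequality for $A_t+C\ge0$, we get $A_t\le R$ on the $(d+1)$-plane $\Pi_k+\bfR\zeta_t$, with $R$ independent of $r$ and $k$. Thus $\lambda_m[A_t]\le R$, and Lemma \ref{gap} gives $a:(A_t-U)\ge\delta_{R+2}-\nu_m-Cr$.

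Since $\nu_m\to0$, we conclude from \eqref{LPhi} that
\[
0\ge\limsup\cL_k\Phi_k(e^k)\ge\tfrac12\min(1,\delta_{R+2})-C\sqrt r .
\]
This is impossible for small $r$.
\end{proof}

We now use the theorem of Cartan and Hermann \cite{Her}: {\em a tangent plane $\Pi$ of a complete manifold is tangent to a complete totally geodesic submanifold, provided that $R(\Pi',\Pi')\Pi'\subset\Pi'$ for every parallel translate $\Pi'$ of $\Pi$ along a broken geodesic which stays tangent to the translates.} By Lemmas \ref{inv} and \ref{curv} it applies to $\Pi(e)$ for any $e\in\cZ$. We obtain a complete totally geodesic submanifold $\Sigma$ of dimension $d$, all of whose tangent planes have the form $\Pi(e)$ with $e\in\cZ$. In particular $\Sigma$ lies in $\bM$.

\begin{proof}[Proof of Theorem \ref{th2}]
It remains to check \eqref{limit}, and it suffices to consider strict local extrema. Let $v-u_\infty$ have a strict local maximum at $q\in\Sigma$, and suppose that $\lambda[\nabla_\Sigma^2v+\chi|_\Sigma](q)\in\Gamma^{\psi_\infty(q),d}$. Replace $\Sigma$ by an embedded neighborhood of $q$, and extend $v$ to a $C^2$ function near $q$ in $N$. As $\Sigma$ is totally geodesic, there are $\varepsilon,t>0$ such that for all $d$-planes $\Pi\subset T_xN$ close to $T_q\Sigma$, the form
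\[
A=t\,g|_{\Pi^\perp}\oplus(\nabla^2v+\chi-\varepsilon g)|_\Pi
\]
satisfies $F(A)>\psi_\infty(x)+\varepsilon$. By concavity, $a:A\ge a:U$ for large $k$. So by Lemma \ref{split},
\begin{equation}\label{strict}
\liminf\cL_k(v-u_k)(e^k)\ge\varepsilon
\end{equation}
whenever $\phi_k(e^k)\to0$ and $\Pi(e^k)$ is close to $T_q\Sigma$.

The tangent planes of $\Sigma$ form a submanifold of the Grassmann bundle. On a small closed ball $\mathcal B$ about $T_q\Sigma$ it is the zero set of functions $h_\alpha$ with independent differentials. Pull these back to $\cO$ by $\Pi$ and put $h=\sum h_\alpha^2$. The fields $H_j$, $j>m$, are tangent to $\{h=0\}$. If $h(e)=0$ and $a=0\oplus a'$, then $R_a$ preserves $\Pi(e)$, so $V(e,a)$ does not move $\Pi(e)$. Hence $H_jh_\alpha$, $H_iH_jh_\alpha$ ($i,j>m$) and $Vh_\alpha$ are all $O(\sqrt h)$. For such $a$, nonnegative and of trace one, we obtain
\begin{equation}\label{Lh}
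(a^{ij}H_iH_j+V)h\le Ch .
\end{equation}

Consider the maximum points of $v-u_\infty-Kh$ on $\{e\in\cZ:\Pi(e)\in\mathcal B\}$. This compact set contains a frame with $\Pi(e)=T_q\Sigma$. By the usual penalization argument, $\Pi\to T_q\Sigma$ and $Kh\to0$ at these points as $K\to\infty$. For large $K$ we may therefore apply Proposition \ref{mp} to $\Phi_k=v-u_k-Kh$. By \eqref{strict}, \eqref{Lh} and Lemma \ref{split}, it gives $\varepsilon\le CKh$ at one of the maximum points. This is a contradiction.

Now let $v-u_\infty$ have a strict local minimum at $q$. Then $v-u_k$ has local minima on $\Sigma$ at points $q_k\to q$. By interlacing, the eigenvalues of $\nabla_\Sigma^2v+\chi|_\Sigma$ at $q_k$ dominate $(\lambda_{m+1},\dots,\lambda_n)$. For fixed $0<\theta<1$ and large $k$ we have $(1-\theta)\lambda+\theta L\one\in\Gamma^{\psi_\infty(q)}$. Letting $k\to\infty$ and then $\theta\to0$ shows that $\lambda[\nabla_\Sigma^2v+\chi|_\Sigma](q)$ lies in the closure of $\Gamma^{\psi_\infty(q),d}$.
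\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If \eqref{est} fails, the Arzel\`a--Ascoli theorem provides a sequence as in Theorem \ref{th2}, with $\psi_\infty\le\hat\psi$. Let $\Sigma$ be the resulting submanifold.

If $d=1$, then $\Sigma$ is a geodesic $\gamma$, and \eqref{limit} says that $(u_\infty\circ\gamma)''+\chi(\dot\gamma,\dot\gamma)=s(\psi_\infty(\gamma))$. Since $s$ is nondecreasing, all the integrals in {\bf (i)} are at most $2\Lambda$. This is a contradiction.

If $d\ge2$, let $v$ and $\varepsilon$ be as in {\bf (ii)}. Fix $q_0\in\Sigma$ and put $\varrho=(1+\operatorname{dist}_\Sigma(q_0,\cdot)^2)^{1/2}$. For $\theta>0$ the function $v-\theta\varrho-u_\infty$ attains its maximum at some $q\in\Sigma$. Since $\Sigma$ has bounded curvature, $\varrho$ has a smooth upper support function $\tilde\varrho$ at $q$ with $\nabla_\Sigma^2\tilde\varrho\le C$, where $C$ is independent of $q$. When $C\theta<\varepsilon$, the test function $v-\theta\tilde\varrho$ contradicts \eqref{limit}.
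\end{proof}

\section{Further results and remarks}\label{s5}

\subsection{The conditions of Guan \cite{Guan14} and Sz\'ekelyhidi \cite{Sz}}\label{compare}

If $\mu$ lies inside the tangent cone at infinity of $\partial\Gamma^\sigma$, then by \cite[Section 2]{Guan14} we have $\sum f_i(\lambda)(\mu_i-\lambda_i)>0$ for all large $\lambda\in\partial\Gamma^\sigma$. So $\partial\Gamma^\sigma$ contains no point $\mu+t\mathbf e_1+\tau\one$ with $t$ large and $\tau\ge0$. Hence $\mu+t\mathbf e_1\in\Gamma^\sigma$ for large $t$, and Guan's hypothesis implies \eqref{csub}.

\begin{lemma}\label{implies}
Condition \eqref{csub} implies {\bf (i)} and {\bf (ii)}.
\end{lemma}

\begin{proof}
By compactness, \eqref{csub} persists when $\chi$ is replaced by $\chi-\varepsilon g$ for small $\varepsilon>0$. Interlacing then gives the inclusion in {\bf (ii)} with $v=\ul u|_\Sigma$, for all $1\le d\le n-1$. For $d=1$ it reads
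\begin{equation}\label{geo}
(\ul u\circ\gamma)''+\chi(\dot\gamma,\dot\gamma)>s(\hat\psi(\gamma))+\varepsilon ,
\end{equation}
and {\bf (i)} follows by integration.
\end{proof}

To see that the converse fails, take a closed manifold of dimension $n\ge3$ with a generic metric. Let $\chi=g$, let $f$ be given by \eqref{mean}, and let $\hat\psi$ be constant. At a maximum point of $\ul u$, \eqref{csub} forces $\hat\psi<(n-1)^{-1/p}$. Corollary \ref{cor} gives the estimate for every $\hat\psi<1$.

\subsection{Existence on closed manifolds}

\begin{proof}[Proof of Theorem \ref{th3}]
If $u$ is a solution, then $c\ge c^*$. Since $f_1>0$, the function $\ul u=u$ satisfies \eqref{csub} with $\hat\psi=c'\psi$ for some $c'>c$. Lemma \ref{implies} gives {\bf (i)} and {\bf (ii)}. As $s(\sigma)=s(1)\sigma$ with $s(1)\ge0$, integrating \eqref{geo} gives \eqref{slope}. In turn, \eqref{slope} implies {\bf (i)} with $\hat\psi=c'\psi$ for $c'$ slightly larger than $c^*$.

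It remains to solve the equation under {\bf (i)} and {\bf (ii)}. Following \cite{GS}, we start the continuity method from a smooth admissible $v$ with $\psi_0:=f(\lambda[\nabla^2v+\chi])\le c'\psi$. For $0\le t\le1$ consider
\[
f(\lambda[\nabla^2u_t+\chi])=c_t\psi_t,\qquad\psi_t=(1-t)\psi_0+tc'\psi,\qquad\int_Mu_t=0 .
\]
The linearization in $(u_t,c_t)$ has index zero and is injective by the maximum principle. So the set of $t$ for which there is a solution is open.

Evaluating at a maximum and a minimum of $u_t-v$ gives $\min(\psi_0/c'\psi)\le c_t\le1$. In particular $c_t\psi_t\le\hat\psi$. Since $\nabla^2u_t>-\chi$ and $M$ is closed, integration along geodesics, first from a maximum point of $u_t$ and then from an arbitrary point, bounds the oscillation and the gradient of $u_t$. Theorem \ref{th1} now bounds $\nabla^2u_t$. The Evans--Krylov theorem and Schauder theory give all higher order estimates, so there is a solution for $t=1$.
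\end{proof}

\subsection{Examples}

\begin{example}\label{ex1}
Let $f=\sum h(\lambda_i)$ on $\Gamma^+$, where $h$ is concave and bounded above, with $h'>0$. On $\Gamma^{\ul\sigma}$ all $\lambda_i$ exceed some $t_0>0$, so {\bf (B)} holds. Condition {\bf (A)} holds if $(t+c_0)^2h'(t)$ is nonincreasing on $[t_0,\infty)$ for some $c_0\ge1$. This covers $h=-t^{-p}$ with $p\ge1$, and hence \eqref{mean}. It also covers $h=-e^{-t}$ and $h=\arctan t$.
\end{example}

\begin{example}\label{ex2}
The obstruction in Theorem \ref{th2} does occur. Let $M$ be the flat torus $(\bfR/2\pi\mathbb Z)^n$, let $\chi=g$, and let $f$ be given by \eqref{mean} with $p>2$. Define $u_\varepsilon(x_1)$, of mean zero, by
\[
1+u_\varepsilon''=b_\varepsilon(\varepsilon+\sin^2x_1)^{-1/p},
\]
where $b_\varepsilon$ makes the mean of the right side equal to $1$. Then $b_\varepsilon\to b_0>0$ as $\varepsilon\to0$, and $u_\varepsilon$ solves \eqref{eq} with
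\[
\psi_\varepsilon=\big(n-1+b_\varep^{-p}(\varepsilon+\sin^2x_1)\big)^{-1/p}\le\hat\psi:=(n-1)^{-1/p}.
\]
The $\psi_\varepsilon$ converge smoothly to a function $\psi_0$ and the $u_\varepsilon$ are bounded in $C^1$, but $u_\varepsilon''(0)\to\infty$. The hypotheses of Theorem \ref{th1} hold, with $v=0$, in all dimensions $d\le n-2$. They fail on the torus $\{x_1=0\}$.

Moreover, $f(\lambda[\nabla^2u+g])=c\psi_0$ has no smooth admissible solution. Indeed, comparison with $u_\varepsilon$ would force $c=1$, while $f<\hat\psi=\psi_0$ at a maximum point of the restriction of $u$ to $\{x_1=0\}$.
\end{example}

\begin{example}\label{ex3}
The concavity in {\bf (A)} cannot be omitted. Let $h$ be smooth, convex and nonincreasing on $(0,\infty)$, with $h(0+)=\infty$ and $h=0$ on $[1/2,\infty)$. On $\Gamma^+\subset\bfR^3$ put
\[
f=-\sum_{i<j}e^{2-\lambda_i-\lambda_j}-\sum_ih(\lambda_i).
\]
This function satisfies \eqref{std}, {\bf (B)}, and the lower bound on the $\lambda_i$ in {\bf (A)}. For a small $\delta>0$ take $\bM=[-\delta,\delta]\times T^2$ with
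\[
g=dy^2+e^{y^2+2y}dz_1^2+e^{y^2-2y}dz_2^2,\qquad\chi=g,\qquad\hat\psi=-1 .
\]
Condition {\bf (i)} holds because $s(-1)<1$. Condition {\bf (ii)} is vacuous. Indeed, on a complete totally geodesic surface, the Omori--Yau maximum principle applied to $y$ would give points where the tangent plane is almost that of $T^2$ and $\nabla^2y\le o(1)$ on it. But $\nabla^2y=\operatorname{diag}(0,y+1,y-1)$.

For $u=u(y)$ and $p=u'$, the eigenvalues of $\nabla^2u+g$ are $1+p'$ and $1+(y\pm1)p$. When these exceed $1/2$, the equation $f=-1-\varepsilon$ becomes
\[
p'=\log(2\cosh p)-yp-\log(1+\varepsilon-e^{-2yp}).
\]
Let $0<\varepsilon\le1/2$, and let $p$ be the odd solution. As long as $0\le p\le1/4$ and $0<y\le\delta$, we have
\[
p'\ge\log2-\delta-\log(1/2+\delta)\ge1 .
\]
Hence $p\ge y$, and then $p'\le2+2|\log y|$. So, for $\delta$ small and independent of $\varepsilon$, the solution exists on $[-\delta,\delta]$ with $|p|<1/4$, and $p'(\pm\delta)$ is bounded. However, $p'(0)=\log(2/\varepsilon)$. Thus \eqref{est} fails. The blow-up takes place on $\{y=0\}$, whose principal curvatures are $\pm1$.
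\end{example}

\end{document}
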